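\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Kohn--Sham equations with gradient corrections:\\
ground states and infinitely many normalized solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kohn--Sham equations in the generalized gradient approximation,
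a quasilinear Schr\"odinger system with orthonormality constraints.
Anantharaman and Canc\`es proved in 2009 that a ground state exists for two
electrons, and left the general case open. By a perturbation method we prove
existence for any number of electron pairs in any neutral or positively
charged molecule, for both the standard and the extended model. Our
assumptions are weaker than theirs. They allow exact exchange, and gradient
terms with no upper bound on their growth in the density. For atoms and linear
molecules we also obtain infinitely many normalized solutions, whose energies
converge from below to an ionization threshold.
\end{abstract}

\section{Introduction}

We consider the system
\begin{equation}\label{KS}
\left\{\begin{aligned}
&-\frac12\Delta\phi_i+\Big(V+\rho*\frac1{|x|}+v_{xc}\Big)\phi_i
-\tau\int\frac{\gamma(x,y)\phi_i(y)}{|x-y|}\,dy=\varepsilon_i\phi_i
\quad\text{in }\R^3,\\
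&\int\phi_i\overline{\phi_j}=\delta_{ij},\qquad 1\le i,j\le N,
\end{aligned}\right.
\end{equation}
known as the closed-shell Kohn--Sham equations \cite{KS}. They describe $N$
electron pairs in a molecule with nuclei of charges $z_l>0$ at the points
$X_l$. The orbitals $\Phi=(\phi_1,\dots,\phi_N)$ take values in $\F=\R$ or
$\C$, the numbers $\varepsilon_i$ are Lagrange multipliers, and
\[
V(x)=-\sum_{l=1}^M\frac{z_l}{|x-X_l|},\quad Z=\sum_{l=1}^Mz_l,\quad
u=|\Phi|,\quad\rho=2u^2,\quad
\gamma(x,y)=\sum_i\phi_i(x)\overline{\phi_i(y)} .
\]
The constant $\tau\in[0,1]$ is the fraction of exact exchange. It is zero for
pure density functionals and positive for hybrid ones \cite{Becke}.

In the generalized gradient approximation (GGA), which is a standard model of
computational chemistry \cite{LYP,PBE}, the exchange-correlation energy has
the form
\[
\int h\Big(\rho,\frac12|\nabla\sqrt\rho|^2\Big)=\int H(u,\nabla u),
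\qquad H(s,p):=h(2s^2,|p|^2),
\]
and the corresponding potential is
\[
v_{xc}=\frac{H_s(u,\nabla u)-\dv H_p(u,\nabla u)}{4u}.
\]
Thus \eqref{KS} is quasilinear. It is understood in the sense of
distributions, where $v_{xc}\phi_i$ acts on a test function $\xi$ by
$\frac14\int_{\{u>0\}}(H_s\zeta+H_p\cdot\nabla\zeta)$ with
$\zeta=\operatorname{Re}(\phi_i\bar\xi)/u$. Formally, the solutions of
\eqref{KS} are the critical points of
\begin{gather}
E(\Phi):=\int\big(|\nabla\Phi|^2+H(u,\nabla u)\big)+2\int Vu^2+J(\Phi),
\label{energy}\\
J(\Phi):=\iint\frac{2u(x)^2u(y)^2-\tau|\gamma(x,y)|^2}{|x-y|}\,dx\,dy,\notag
\end{gather}
on the set
\[
\Ss:=\Big\{\Phi\in H^1(\R^3;\F^N):\int\phi_i\overline{\phi_j}=\delta_{ij}\Big\}.
\]
A ground state is a minimizer of $E$ on $\Ss$. In the \emph{extended} model
one allows fractional occupation numbers and any real $N>0$. Absorbing the
square roots of the occupation numbers into the orbitals, one then minimizes
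$E$ on
\[
\Ss^{ext}:=\Big\{\Phi\in H^1(\R^3;\ell^2):0\le\gamma\le1,\ \int u^2=N\Big\},
\]
where $\gamma$ also denotes the operator with kernel $\gamma(x,y)$.

\medskip
We recall the known results. For the Hartree--Fock model ($H=0$, $\tau=1$),
ground states of neutral and positively charged molecules were found by Lieb
and Simon \cite{LS}, and infinitely many solutions by Lions \cite{Lions87}.
The Kohn--Sham energy is harder to treat, because the term $H$ can bind a
fraction of an electron far from the nuclei. In the local density
approximation, where $H$ does not depend on $p$, ground states were obtained
by Le Bris \cite{LeBris} for the standard model, by Anantharaman and Canc\`es
\cite{AC} for the extended model, and by Gontier \cite{Gontier} for the
spin-polarized model.

The GGA was studied in \cite{AC} for $\tau=0$ under the following assumption.
\begin{itemize}
\item[(AC)] The function $h(\rho,\kappa)$ is $C^1$ on $[0,\infty)^2$, twice
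differentiable in $\kappa$, and $h(0,\cdot)=0$. For some
$0<\beta_-\le\beta_+<\frac23$, $1\le\alpha<\frac32$ and $0<a\le b$,
\begin{gather*}
-C(\rho^{\beta_-}+\rho^{\beta_+})\le h_\rho\le0,\qquad
\limsup_{(\rho,\kappa)\to(0^+,0^+)}\rho^{-\alpha}h(\rho,\kappa)<0,\\
a\le1+h_\kappa\le b,\qquad1+h_\kappa+2\kappa h_{\kappa\kappa}\ge0 .
\end{gather*}
\end{itemize}
There a ground state is shown to exist when $N=1$ and $Z\ge2$, that is, for
two electrons. The proof excludes dichotomy by means of the exponential decay
of minimizers, which is derived from a scalar equation. For $N\ge2$ this
equation becomes a quasilinear system, and existence was left open in
\cite{AC}. We know of no later existence result for more than one orbital.

Normalized solutions of a related scalar equation,
$-\Delta u-u\Delta u^2+\lambda u=|u|^{p-2}u$, were constructed by Li and Zou
\cite{LZ}. Their functional contains $\int u^2|\nabla u|^2$ and is not
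differentiable. Following \cite{LLW,JLW}, they add a term
$\mu\int|\nabla u|^\theta$ and solve the perturbed problem in a smaller space.
They then bound the solutions in $L^\infty$ uniformly in $\mu$, let
$\mu\to0^+$, and show at the end that no mass has been lost. See \cite{GZ} for
more general nonlinearities.

\medskip
In this paper we carry that scheme over to \eqref{KS} and solve the problem
left open in \cite{AC}. Fix $2<q_1\le q_2<\frac{10}3$ and put
\[
\omega(s):=s^{q_1}+s^{q_2},\qquad K(s,p):=|p|^2+H(s,p).
\]
We assume the following.
\begin{itemize}
\item[(H1)] $H\in C^1([0,\infty)\times\R^3)$, $H(0,\cdot)=0$, $K$ is convex in
$p$, and $p\cdot K_p\ge2a|p|^2$ for some $a\in(0,1]$.
\item[(H2)] $sH_s\ge-C_0\big(|p|^2+\omega(s)\big)$ for some $C_0>0$.
\item[(H3)] There is $\sigma>0$ such that, for every $T>0$ and $0\le s\le T$,
\[
|H_s|\le C_T\,s(1+|p|^2),\qquad|H_p|\le C_T\,s^{1+\sigma}(1+|p|).
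\]
\item[(H4)] There are $r<3$ and $c,C>0$ such that $H(s,p)\le-cs^r+C|p|^2$ for
$(s,p)$ near $(0,0)$.
\end{itemize}

\begin{theorem}\label{thm1}
Assume (H1)--(H4), and let $N$ be a positive integer with $2N\le Z$. Then
$\inf_\Ss E$ is attained by some $\Phi\in\Ss\cap L^\infty$ which solves
\eqref{KS} with $\varepsilon_1,\dots,\varepsilon_N\le0$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume (H1)--(H4), and let $N$ be a real number with $0<2N\le Z$. Then
$\inf_{\Ss^{ext}}E$ is attained by some $\Phi$ with bounded density.
\end{theorem}

Next we turn to excited states. Let $R_\vartheta$ be the rotation by the angle
$\vartheta$ about the $x_3$-axis.

\begin{theorem}\label{thm3}
Assume (H1)--(H4), let $\F=\C$, and let $N$ be a positive integer with
$2N\le Z$. Suppose that all nuclei lie on the $x_3$-axis. Then for every
integer $k\ge1$, \eqref{KS} has a solution $\Phi^k\in\Ss\cap L^\infty$ with
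nonpositive multipliers and
\begin{equation}\label{sym}
\phi_i(R_\vartheta x)=\phi_i(x)\quad(i<N),\qquad
\phi_N(R_\vartheta x)=e^{ik\vartheta}\phi_N(x).
\end{equation}
There is a number $m_\infty$ such that $E(\Phi^k)<m_\infty$ for all $k$ and
$E(\Phi^k)\to m_\infty$. In particular, \eqref{KS} has solutions at infinitely
many energy levels.
\end{theorem}

The number $m_\infty$ is defined in \eqref{minfty}. It is the least energy of
axially symmetric orbitals when one electron pair is removed.

\begin{corollary}\label{cor}
Theorems \ref{thm1}--\ref{thm3} hold under (AC). In that case the solutions in
Theorems \ref{thm1} and \ref{thm3} belong to $C^{0,\nu}_{loc}(\R^3)$ for every
$\nu<1$.
\end{corollary}

\begin{remark}\rm
(1) Assumption (AC) forces $H$ to be bounded in $p$. Ours also admit
$H=-cs^{8/3}+g(s)|p|^2$ with $g\in C^1$, $g\ge0$, $g(0)=0$, $sg'\ge-C$ and
$g'(s)=O(s)$ at $0$. The gradient part of the closed-shell Lee--Yang--Parr
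functional \cite{LYP} has this form, and $g(s)=s^2$ gives the quasilinear term
of \cite{LZ}. For such $H$ the energy need not be finite on all of $H^1$.

(2) The convexity in (H1), which is also part of (AC), is a real restriction.
Some functionals used in practice violate it at very low densities, and we
claim nothing for them. We also do not prove that $\varepsilon_i<0$, or that
the $\varepsilon_i$ are the lowest eigenvalues of the mean-field operator.
\end{remark}

\begin{remark}\rm
We perturb $E$ by $\frac\mu4\int|\nabla\Phi|^4$ on a ball of radius $1/\mu$.
The perturbed functional is $C^1$, and its minimizers are bounded. This allows
a Moser iteration that starts from a large exponent and gives a bound
independent of $\mu$. The loss of compactness is then excluded without any
decay estimate. We cut a bump off the sequence, with an error $o(1/R)$, and
put it back at a distance of order $R$ from the nuclei, where it gains $c/R$.

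Several ingredients are borrowed. The relaxation of the constraint is from
\cite{LS}, and the gain $c/R$ goes back to \cite{Zhislin,Lions87}. Choosing
the place of a cut by averaging is a familiar device; see \cite{FNV} for a
related model. Prescribing an angular momentum to obtain many solutions is as
in \cite{Lions86}.
\end{remark}

The paper has the following structure. Section 2 contains the perturbation
setting and some lemmas on the energy. In Section 3 we find minimizers of the
perturbed functional and bound them uniformly. In Section 4 we let
$\mu\to0^+$ and prove Theorems \ref{thm1}--\ref{thm3}. The Appendix contains a
differentiability lemma and the proof of Corollary \ref{cor}.

Integrals without a domain are over $\R^3$, and $\|\cdot\|_q$ is the norm of
$L^q(\R^3)$. We write $B_R(y)$ for a ball, $B_R=B_R(0)$,
$z\cdot z'=\operatorname{Re}\langle z,z'\rangle$, and
$D(f,g)=\iint f(x)g(y)|x-y|^{-1}dx\,dy$.

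\section{Preliminary}

\subsection{Perturbation setting}

We assume (H1)--(H4) and $2N\le Z$, and treat three problems together. Each is
given by a Hilbert space $\HH$ and a class $\CC\subset H^1(\R^3;\HH)$.
\begin{itemize}
\item[(S)] $\HH=\F^N$ and $\CC=H^1(\R^3;\HH)$.
\item[(E)] $\HH=\ell^2$ and $\CC=H^1(\R^3;\HH)$.
\item[(A$_k$)] The nuclei lie on the $x_3$-axis, $\HH=\C^N$, and $\CC$
consists of the functions satisfying \eqref{sym}.
\end{itemize}
A point $y$ is called \emph{admissible} if it is arbitrary in cases (S) and
(E), and if it lies on the axis in case (A$_k$). For such $y$, the class $\CC$
is preserved by translation by $y$ and by multiplication by smooth cut-off
functions of $|x-y|$.

The Gram operator $G(\Phi)=\int\Phi\Phi^*$ on $\HH$ is given by
$\langle G(\Phi)e,e\rangle=\int|\langle\Phi,e\rangle|^2$. It has the same
nonzero spectrum as $\gamma$. Define
\[
\KK:=\Big\{\Phi\in\CC:G(\Phi)\le\Id,\ \int u^2\le N\Big\},
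\qquad m:=\inf_\KK E\le E(0)=0 .
\]
The set $\KK$ is convex and closed in $H^1$. The elements of $\KK$ with
$\int u^2=N$ form exactly the set $\Ss$, $\Ss^{ext}$ or $\Ss\cap\CC$,
respectively. Note that $G(\chi\Phi)\le G(\Phi)$ if $0\le\chi\le1$, and that
$G$ is additive on functions with disjoint supports.

For $\Phi\in H^1(\R^3;\HH)$ we have $u\in H^1$. Moreover
$\nabla u=(\Phi/u)\cdot\nabla\Phi$ a.e.\ on $\{u>0\}$, and $\nabla\Phi=0$
a.e.\ on $\{u=0\}$. In particular $|\nabla u|\le|\nabla\Phi|$.

Integrating the inequalities in (H1), (H2) and (H3) gives
\begin{gather}
K(s,p)\ge H(s,0)+a|p|^2,\qquad
H(s,0)\ge H(t,0)-C_0\,\omega(s)\quad(0\le t\le s),\label{low}\\
|H(s,p)|\le C_T(s^2+|p|^2)\quad(0\le s\le T).\label{up}
\end{gather}
Taking $t=0$ we see that $K\ge a|p|^2-C_0\omega(s)$. Hence
\[
\LL(\Phi):=\int\big(|\nabla\Phi|^2+H(u,\nabla u)\big)
\ge a\|\nabla\Phi\|_2^2-C_0\int\omega(u)
\]
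is well defined in $(-\infty,+\infty]$. Since $|\gamma(x,y)|\le u(x)u(y)$, the
integrand of $J$ is nonnegative. As $q_2<\frac{10}3$, the Gagliardo--Nirenberg
and Hardy inequalities yield
\begin{equation}\label{coer}
E(\Phi)\ge\frac a2\|\nabla\Phi\|_2^2-C\qquad\text{whenever }\int u^2\le N .
\end{equation}
In particular $m>-\infty$.

If $\Phi$ is multiplied by a real function $\chi$, the integrand of $J$ is
multiplied by $\chi(x)^2\chi(y)^2$. Therefore
\begin{equation}\label{Jsplit}
\sum_iJ(\chi_i\Phi)\le J(\Phi)\qquad\text{if }\sum_i\chi_i^2\le1 .
\end{equation}
Let $E^\infty:=\LL+J$, which is translation invariant. If $\Psi_1$ and
$\Psi_2$ have disjoint compact supports, then
\begin{equation}\label{paste}
E(\Psi_1+\Psi_2)\le E(\Psi_1)+E^\infty(\Psi_2)
+2\int V|\Psi_2|^2+4D(|\Psi_1|^2,|\Psi_2|^2).
\end{equation}
The last two terms tend to $0$ when $\Psi_2$ is translated to infinity.

For $\mu\in(0,1]$ let $\XX_\mu$ be the space of all $\Phi\in\CC$ that belong
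to $W_0^{1,4}(B_{1/\mu};\HH)$, extended by zero. In case (E) we also require
$\phi_i=0$ for $i>1/\mu$. Then $\XX_\mu$ is a reflexive Banach space, and by
Morrey's theorem it is compactly embedded in the bounded continuous functions.
We define
\begin{equation}\label{pert}
E_\mu(\Phi):=\frac\mu4\int|\nabla\Phi|^4+E(\Phi),\qquad
m_\mu:=\inf_{\KK\cap\XX_\mu}E_\mu .
\end{equation}
By Lemma \ref{A1}, $E_\mu\in C^1(\XX_\mu)$. Clearly $m\le m_\mu\le0$, and
$m_\mu$ is non-decreasing in $\mu$.

\subsection{Two lemmas on the energy}

\begin{lemma}\label{cont}
Let $\Phi_n,\Phi\in H^1(\R^3;\HH)$, $u_n=|\Phi_n|$ and $u=|\Phi|$.
\begin{itemize}
\item[(1)] If $\Phi_n\to\Phi$ in $H^1$ and $\sup_n\|u_n\|_\infty<\infty$, then
$E(\Phi_n)\to E(\Phi)$.
\item[(2)] If $\Phi_n\rightharpoonup\Phi$ in $H^1$, $\Phi_n\to\Phi$ in
$L^2_{loc}$, and $u_n\to u$ in $L^q$ for $2<q<6$, then
$E(\Phi)\le\liminf_nE(\Phi_n)$.
\end{itemize}
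\end{lemma}

\begin{proof}
In both cases $\int Vu_n^2\to\int Vu^2$, and by passing to subsequences we may
assume that $\Phi_n\to\Phi$ a.e.

(1) We may also assume that $\nabla\Phi_n\to\nabla\Phi$ a.e. Then
$\nabla u_n\to\nabla u$ a.e.\ on $\{u>0\}$ by the formula for $\nabla u$, and
a.e.\ on $\{u=0\}$ because $|\nabla u_n|\le|\nabla\Phi_n|\to0$ there. By
\eqref{up} and the generalized dominated convergence theorem,
$\LL(\Phi_n)\to\LL(\Phi)$. The term $J$ is continuous on $H^1$ by the
Hardy--Littlewood--Sobolev inequality.

(2) Fatou's lemma gives $J(\Phi)\le\liminf J(\Phi_n)$. Let $\Pi(z)$ be the
projection of $\HH$ onto $\{z':z\cdot z'=0\}$. Then
\[
\LL(\Phi)=\int|\Pi(\Phi)\nabla\Phi|^2
+\int\big(K(u,\nabla u)+C_0\omega(u)\big)-C_0\int\omega(u).
\]
The last integral passes to the limit.

The function $K+C_0\omega$ is continuous, nonnegative and convex in $p$. Also
$u_n\to u$ in $L^2_{loc}$ and $\nabla u_n\rightharpoonup\nabla u$ in $L^2$.
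The integral of such a function is lower semicontinuous under this convergence
\cite{Ioffe}.

Finally, $\Pi(\Phi_n)\to\Pi(\Phi)$ in operator norm a.e.\ on $\{u>0\}$. Hence
$\Pi(\Phi_n)\nabla\Phi_n\rightharpoonup\Pi(\Phi)\nabla\Phi$ in
$L^2(\{u>0\})$. Since $\nabla\Phi=0$ a.e.\ on $\{u=0\}$, the first integral is
lower semicontinuous too.
\end{proof}

The next lemma will be used to recover the prescribed mass.

\begin{lemma}\label{mass}
If $\Phi\in\KK\cap L^\infty$ and $E(\Phi)=m$, then $\int u^2=N$.
\end{lemma}

\begin{proof}
Suppose that $\int u^2<N$. Then $G(\Phi)$ has a unit eigenvector $e$ with
eigenvalue less than $1$. In case (E) this is because $G(\Phi)$ has finite
trace and $\dim\HH=\infty$. In the other cases it is because
$\Tr G(\Phi)<\dim\HH$.

In case (A$_k$) the matrix $G(\Phi)$ is block diagonal, with blocks of sizes
$N-1$ and $1$, and we take $e$ in one of the blocks. In every case there is
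then a scalar function $f\in C_c^\infty(\R^3)$ with $\|f\|_2=1$ and
$fe\in\CC$. We take $f$ radial, unless $e$ is in the last block in case
(A$_k$). In that case we take $(x_1+ix_2)^k$ times a radial function.

Let $F_\delta(x)=\delta^2f(\delta x)e$, so that $G(F_\delta)=\delta ee^*$. For
small $\delta>0$ we have $G(\Phi)+\delta ee^*\le\Id$ and
$\int u^2+\delta\le N$. By (H4) and $r<3$, for small $\delta$ also
\[
E^\infty(F_\delta)\le C\delta^3-c\,\delta^{2r-3}\int|f|^r<0 .
\]
Fix such a $\delta$. Let $\chi_R=\chi(|x|/R)$ be a standard cut-off function.
By Lemma \ref{cont}(1), $E(\chi_R\Phi)\to m$ as $R\to\infty$. For admissible
$Y$ with $|Y|$ large, the function $\chi_R\Phi+F_\delta(\cdot-Y)$ belongs to
$\KK$. By \eqref{paste} its energy is less than $m$ if first $R$ and then
$|Y|$ are large enough. This is a contradiction.
\end{proof}

\section{The minimizers of the perturbed functional}

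\subsection{Existence and convergence of the levels}

\begin{lemma}\label{level}
The infimum $m_\mu$ is attained for every $\mu\in(0,1]$, and $m_\mu\to m$ as
$\mu\to0^+$.
\end{lemma}

\begin{proof}
By \eqref{coer}, a minimizing sequence for $m_\mu$ is bounded in $\XX_\mu$. A
subsequence converges weakly in $\XX_\mu$ and uniformly. The limit lies in
$\KK$, and it is a minimizer by Lemma \ref{cont}(2).

Now let $\Phi\in\KK$ with $E(\Phi)<\infty$, and put
$\Phi^T=\min\{1,T/u\}\Phi\in\KK$. Almost everywhere on $\{u>T\}$ we have
$|\Phi^T|=T$ and $\nabla|\Phi^T|=0$. By \eqref{low}, the integrand of
$\LL(\Phi^T)$ there is
\[
\frac{T^2}{u^2}\big(|\nabla\Phi|^2-|\nabla u|^2\big)+H(T,0)
\le|\nabla\Phi|^2-|\nabla u|^2+K(u,\nabla u)+C_0\omega(u).
\]
Hence $\LL(\Phi^T)\le\LL(\Phi)+C_0\int_{\{u>T\}}\omega(u)$. Together with
\eqref{Jsplit} and dominated convergence, this gives
$\limsup_{T\to\infty}E(\Phi^T)\le E(\Phi)$.

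Next multiply $\Phi^T$ by a radial cut-off function, keep only finitely many
components in case (E), and convolve with a radial mollifier. These operations
preserve $\KK$, do not increase the $L^\infty$ norm, and approximate $\Phi^T$
in $H^1$. By Lemma \ref{cont}(1), for each $\epsilon>0$ we find
$\Psi\in\KK\cap C_c^\infty$, with finitely many nonzero components, such that
$E(\Psi)\le m+\epsilon$. For small $\mu$ we have $\Psi\in\XX_\mu$, and
$m_\mu\le m+\epsilon+\frac\mu4\int|\nabla\Psi|^4$.
\end{proof}

\subsection{A uniform bound}

\begin{lemma}\label{moser}
There is $T>0$, independent of $\mu$ and, in case {\rm(A$_k$)}, of $k$, such
that every minimizer $\Phi$ for $m_\mu$ satisfies $\|u\|_\infty\le T$.
\end{lemma}

\begin{proof}
The constants below do not depend on $\mu$, $k$ or $\ell$. Since
$E(\Phi)\le m_\mu\le0$, \eqref{coer} gives $\|u\|_{H^1}\le C$.

Let $\ell\ge\ell_0:=4+C_0/a$ and $\xi=u^{\ell-2}\Phi$. As $\Phi$ is bounded,
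$\xi\in\XX_\mu$, and $\Phi-t\xi=(1-tu^{\ell-2})\Phi\in\KK$ for small $t>0$.
Therefore $E_\mu'(\Phi)\xi\le0$. We have
\[
\nabla\Phi\cdot\nabla\xi=u^{\ell-2}|\nabla\Phi|^2+(\ell-2)u^{\ell-2}|\nabla u|^2
\ge(\ell-1)u^{\ell-2}|\nabla u|^2 .
\]
So the perturbation contributes a nonnegative amount to $E_\mu'(\Phi)\xi$. By
\eqref{Jsplit}, so does $J$. Since $|\Phi-t\xi|=u-tu^{\ell-1}$, (H1) and (H2)
give
\begin{align*}
\LL'(\Phi)\xi
&\ge\int u^{\ell-2}\big((\ell-1)\nabla u\cdot K_p(u,\nabla u)
+uH_s(u,\nabla u)\big)\\
&\ge\big(2a(\ell-1)-C_0\big)\int u^{\ell-2}|\nabla u|^2
-C_0\int u^{\ell-2}\omega(u).
\end{align*}
By the choice of $\ell_0$ we have $2a(\ell-1)-C_0\ge a\ell$. Hence
$w=u^{\ell/2}$ satisfies
\[
\int|\nabla w|^2\le\frac\ell{4a}\int Ww^2,\qquad
W:=4|V|+2C_0(1+u^{4/3}).
\]
The function $W$ is bounded in $L^2+L^\infty$, because $u$ is bounded in
$L^{8/3}$. Using $\|w\|_4^2\le C\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$ and Young's
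inequality, we obtain $\|\nabla w\|_2^2\le C\ell^4\|w\|_2^2$. By Sobolev's
inequality,
\[
\|u\|_{3\ell}\le(C\ell^4)^{1/\ell}\|u\|_\ell\qquad(\ell\ge\ell_0).
\]
Iterating with $\ell=3^j\ell_0$, $j\ge0$, we get
\[
\|u\|_\infty\le C\|u\|_{\ell_0}\le C\|u\|_\infty^{1-2/\ell_0}\|u\|_2^{2/\ell_0}.
\]
Since $\|u\|_\infty$ is finite, it follows that
$\|u\|_\infty\le C\|u\|_2\le C\sqrt N$.
\end{proof}

\section{Convergence as $\mu\to0^+$}

In the next theorem the problem is either (S), or (E), or (A$_{k_n}$) with
integers $k_n\ge1$ that may depend on $n$. We write $\KK_n$ and $m^{(n)}$ for
the corresponding set and infimum. The space $\XX_{\mu_n}$ and the level
$m_{\mu_n}$ also refer to the $n$-th problem.

\begin{theorem}\label{conv}
Let $\Phi_n\in\KK_n\cap\XX_{\mu_n}$ be minimizers for $m_{\mu_n}$, and suppose
that $m_{\mu_n}-m^{(n)}\to0$. Up to a subsequence, and in case {\rm(E)} up to
unitary transformations of $\HH$, we have $\Phi_n\rightharpoonup\Phi$ in
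$H^1$, where
\[
\Phi\in L^\infty,\qquad G(\Phi)\le\Id,\qquad\int|\Phi|^2\le N,\qquad
E(\Phi)\le\liminf_{n\to\infty}m^{(n)} .
\]
\end{theorem}

\begin{proof}
Let $u_n=|\Phi_n|$. We have
\begin{equation}\label{almost}
m^{(n)}\le E(\Phi_n)\le m^{(n)}+o(1).
\end{equation}
The sequence is bounded in $H^1$ by \eqref{coer}, and $u_n\le T$ by Lemma
\ref{moser}. We first pass to a subsequence along which $m^{(n)}$ tends to its
lower limit, and we take further subsequences without comment.

\medskip\noindent
{\bf Step 1: local convergence.} We may assume that
$\Phi_n\rightharpoonup\Phi$ in $H^1$. If $\dim\HH<\infty$, Rellich's theorem
gives $\Phi_n\to\Phi$ in $L^2_{loc}$.

In case (E), each $\Phi_n$ has finitely many nonzero components, and $E$ and
$\KK$ are invariant under unitary transformations of $\HH$. So before taking
the weak limit we may arrange that the components $\phi_{n,i}$ are orthogonal
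in $L^2$, with non-increasing norms. Then $\|\phi_{n,i}\|_2^2\le N/i$.

We use the Lieb--Thirring inequality \cite{LT,LiebSeiringer}: if
$\psi_i\in H^1(\R^3)$ are orthogonal in $L^2$ and $\|\psi_i\|_2^2\le\epsilon$,
then $\int(\sum|\psi_i|^2)^{5/3}\le C\epsilon^{2/3}\sum\|\nabla\psi_i\|_2^2$.
It gives
\[
\int\Big(\sum_{i>j}|\phi_{n,i}|^2\Big)^{5/3}\le Cj^{-2/3}
\qquad\text{for all }n\text{ and }j.
\]
Applying Rellich's theorem to the first $j$ components, we again get
$\Phi_n\to\Phi$ in $L^2_{loc}$.

In all cases $u=|\Phi|\le T$, $G(\Phi)\le\Id$, and $\alpha:=\int u^2\le N$.

\medskip\noindent
{\bf Step 2: no bump escapes to infinity.} We claim that
\begin{equation}\label{nobump}
\int_{B_1(y_n)}u_n^2\to0\qquad\text{whenever }|y_n|\to\infty .
\end{equation}
Suppose that these integrals stay above some $\delta>0$ along a subsequence.
In case (A$_{k_n}$) the function $u_n$ is axially symmetric, so the bound
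$\int u_n^2\le N$ keeps $y_n$ within a bounded distance of the axis. We then
replace $y_n$ by its projection on the axis. In every case we obtain
admissible points $y_n$, with $|y_n|\to\infty$, such that
\[
u_n(\cdot+y_n)\to w\ \text{ in }L^2_{loc},\qquad\beta:=\int w^2>0 .
\]
Since $\alpha+\beta\le N$, we have $2\alpha<2N\le Z$. So we can fix
$\Lambda>4$ with
\begin{equation}\label{kappa}
\kappa:=\frac Z{\Lambda+3}-\frac{2\alpha}{\Lambda-4}>0 .
\end{equation}

\emph{Choice of the cut.} Let $\nu_n=(|\nabla\Phi_n|^2+u_n^2)\,dx$. We may
assume that $\nu_n$ and its translate by $-y_n$ converge weakly-$*$ to finite
measures. Let $\nu$ be the sum of the two limits.

Let $R$ be a large integer, such that $B_{R/2}$ contains the nuclei and
$\int_{B_R}w^2\ge\beta/2$. Each point lies in at most two of the $R$ closed
shells $\{j\le|x|\le j+1\}$, $R\le j<2R$. So one of them, which we call $A$,
satisfies
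\[
\nu(A)\le\frac2R\,\nu(\{|x|\ge R\}).
\]
Let $j$ be its inner radius. Choose smooth radial functions
$\chi,\tilde\chi\ge0$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $B_j$,
$\chi=0$ outside $B_{j+1}$, and gradients bounded by an absolute constant. Put
\[
\Psi_1=\chi\Phi_n,\qquad\Psi_2=\chi(\cdot-y_n)\Phi_n,\qquad
\Psi_3=\tilde\chi\,\tilde\chi(\cdot-y_n)\Phi_n .
\]
For large $n$ the squares of the three cut-off functions add up to $1$. Thus
\begin{equation}\label{gram}
\sum_iG(\Psi_i)=G(\Phi_n),\qquad\sum_i|\Psi_i|^2=u_n^2 .
\end{equation}

\emph{Cost of the cut.} Near each point outside $A\cup(y_n+A)$, one of the
$\Psi_i$ equals $\Phi_n$ and the other two vanish. On the two shells we use
$u_n\le T$ and \eqref{up}. Since $A$ is compact, this gives
\[
\limsup_{n\to\infty}\Big|\sum_i\LL(\Psi_i)-\LL(\Phi_n)\Big|
\le C\limsup_{n\to\infty}\nu_n\big(A\cup(y_n+A)\big)\le C\nu(A),
\]
where $C$ does not depend on $R$.

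The functions $\Psi_2$ and $\Psi_3$ vanish in $B_R$. Also $|V|\le2Z/|x|$
outside $B_R$, and $u_n\to u$ in $L^2_{loc}$. Hence
\[
\limsup_{n\to\infty}\int|V|\big(|\Psi_2|^2+|\Psi_3|^2\big)
\le\int_{\{|x|\ge R\}}|V|u^2\le\frac{2Z}R\int_{\{|x|\ge R\}}u^2 .
\]
Combining these estimates with \eqref{Jsplit}, we get
\begin{equation}\label{cost}
\limsup_{n\to\infty}\Big(E(\Psi_1)+E^\infty(\Psi_2)+E^\infty(\Psi_3)
-E(\Phi_n)\Big)\le\frac{\epsilon(R)}R,
\end{equation}
where
\[
\epsilon(R):=C\nu(\{|x|\ge R\})+4Z\int_{\{|x|\ge R\}}u^2\to0
\qquad\text{as }R\to\infty .
\]

\emph{Gain from moving the bump.} Take an admissible point $Y$ with
$|Y|=\Lambda R$, and let $\widehat\Psi_2=\Psi_2(\cdot+y_n-Y)$. Then $\Psi_1$
is supported in $\overline{B_{2R}}$ and $\widehat\Psi_2$ in
$\overline{B_{2R}(Y)}$. These balls are at distance $(\Lambda-4)R$ from each
other, and every point of the second one is within $(\Lambda+3)R$ of every
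nucleus. Therefore
\[
I_n:=2\int V|\widehat\Psi_2|^2+4D(|\Psi_1|^2,|\widehat\Psi_2|^2)
\le\frac2R\|\Psi_2\|_2^2
\Big(\frac{2\|\Psi_1\|_2^2}{\Lambda-4}-\frac Z{\Lambda+3}\Big).
\]
As $n\to\infty$, we have $\|\Psi_1\|_2^2\to\int\chi^2u^2\le\alpha$ and
$\|\Psi_2\|_2^2\to\int\chi^2w^2\ge\beta/2$. By \eqref{kappa},
\begin{equation}\label{gain}
\limsup_{n\to\infty}I_n\le-\frac{\kappa\beta}R .
\end{equation}

\emph{Contradiction.} Fix a large $n$. The function $\Psi_3$ has compact
support, because $\Phi_n$ does. So for admissible $Y'$ with $|Y'|$ large, the
three terms of
\[
\Psi_1+\widehat\Psi_2+\Psi_3(\cdot-Y')
\]
have disjoint supports. By \eqref{gram} this function belongs to $\KK_n$.
Applying \eqref{paste} twice and letting $|Y'|\to\infty$, we find
\[
m^{(n)}\le E(\Psi_1)+E^\infty(\Psi_2)+E^\infty(\Psi_3)+I_n .
\]
Now let $n\to\infty$ and use \eqref{almost}, \eqref{cost} and \eqref{gain}. We
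obtain $\kappa\beta\le\epsilon(R)$, which is false for large $R$. This proves
\eqref{nobump}.

\medskip\noindent
{\bf Step 3: conclusion.} By Step 1 and \eqref{nobump},
$\sup_y\int_{B_1(y)}|u_n-u|^2\to0$. By Lions' lemma \cite[Lemma I.1]{Lions84},
a bounded sequence in $H^1(\R^3)$ with this property tends to $0$ in $L^q$ for
$2<q<6$. So Lemma \ref{cont}(2) applies, and \eqref{almost} gives
$E(\Phi)\le\liminf m^{(n)}$.
\end{proof}

It remains to derive the equations.

\begin{lemma}\label{EL}
In cases {\rm(S)} and {\rm(A$_k$)}, let $\Phi\in\KK\cap L^\infty$ satisfy
$E(\Phi)=m$. Then there is a unitary matrix $U$ such that $U\Phi\in\Ss\cap\CC$
solves \eqref{KS} with all $\varepsilon_i\le0$.
\end{lemma}

\begin{proof}
By Lemma \ref{mass}, $G(\Phi)=\Id$. By Lemma \ref{A1}, $E$ is $C^1$ on
$\YY=H^1\cap L^\infty$. Let $\mathcal B$ be the space of Hermitian $N\times N$
matrices over $\F$. In case (A$_k$) we also require them to be block diagonal,
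with blocks of sizes $N-1$ and $1$. There is $\Theta\in\mathcal B$ such that
\[
E'(\Phi)(B\Phi)=4\Tr(\Theta B)\qquad\text{for all }B\in\mathcal B .
\]
If $B\ge0$, then $(\Id-tB)\Phi\in\KK$ for small $t>0$, so
$\Tr(\Theta B)\le0$. Hence $\Theta\le0$.

Let $\xi\in\CC\cap C_c^\infty$ and
$B=\int(\xi\Phi^*+\Phi\xi^*)\in\mathcal B$. The curve
$t\mapsto G(\Phi+t\xi)^{-1/2}(\Phi+t\xi)$ lies in $\KK$ and is smooth in
$\YY$. Its derivative at $t=0$ is $\xi-\frac12B\Phi$. By minimality,
\begin{equation}\label{mult}
E'(\Phi)\xi=2\Tr(\Theta B)=4\int\Theta\Phi\cdot\xi .
\end{equation}

In case (A$_k$), consider the action of the circle given by
\[
\xi\mapsto\operatorname{diag}(1,\dots,1,e^{-ik\vartheta})\,\xi(R_\vartheta\,\cdot).
\]
It preserves $E$, fixes $\Phi$ and commutes with $\Theta$. So both sides of
\eqref{mult} are unchanged when any $\xi\in C_c^\infty(\R^3;\C^N)$ is replaced
by its average over $\vartheta$. This average lies in $\CC$. Thus
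\eqref{mult} holds for all test functions.

Finally, diagonalize $\Theta$ by a unitary matrix $U$, which we take block
diagonal in case (A$_k$). Since $E(U\,\cdot)=E$, formula \eqref{deriv} shows
that \eqref{mult} becomes \eqref{KS} for $U\Phi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix one of the problems (S), (E), (A$_k$), and let $\mu_n\to0^+$. By Lemma
\ref{level}, the levels $m_{\mu_n}$ are attained and tend to $m$. Theorem
\ref{conv} gives $\Phi\in\KK\cap L^\infty$ with $E(\Phi)=m$. By Lemma
\ref{mass}, $\int u^2=N$.

Since $\Ss\subset\KK$ in case (S) and $\Ss^{ext}\subset\KK$ in case (E),
$\Phi$ minimizes $E$ on these sets. This proves Theorem \ref{thm2}. Together
with Lemma \ref{EL}, it also proves Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $\KK^k$ and $m^k$ for the set and the infimum in problem (A$_k$). The
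preceding proof and Lemma \ref{EL} give a solution
$\Phi^k\in\Ss\cap L^\infty$ of \eqref{KS} that satisfies \eqref{sym} and
$E(\Phi^k)=m^k$. The set $\KK^\infty:=\{\Phi\in\KK^k:\phi_N=0\}$ does not
depend on $k$. Define
\begin{equation}\label{minfty}
m_\infty:=\inf_{\KK^\infty}E\ge m^k .
\end{equation}

By Lemma \ref{level}, for each $k$ we can choose $\mu_k$ so small that the
perturbed level of problem (A$_k$) is at most $m^k+1/k$. Let $\Psi^k$ be a
minimizer for that level, and let $\psi^k$ be its last component. Theorem
\ref{conv} gives a weak limit $\Psi\in L^\infty$ of a subsequence, with
$E(\Psi)\le\liminf_km^k$.

Since $\partial_\vartheta\psi^k=ik\psi^k$, \eqref{coer} gives
\[
k^2\int_{B_R}|\psi^k|^2\le R^2\int|\nabla\psi^k|^2\le CR^2
\qquad\text{for every }R>0 .
\]
So the last component of $\Psi$ vanishes. The others are axially symmetric,
and hence $\Psi\in\KK^\infty$. Therefore
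\[
m_\infty\le E(\Psi)\le\liminf_km^k\le\limsup_km^k\le m_\infty .
\]
Thus $m^k\to m_\infty=E(\Psi)$.

If $m^k=m_\infty$ for some $k$, then $\Psi$ is a bounded minimizer on $\KK^k$
with $\int|\Psi|^2\le N-1$. This contradicts Lemma \ref{mass}. Hence
$m^k<m_\infty$ for all $k$.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{A1}
Let $\dim\HH<\infty$. Then $E$ is of class $C^1$ on
$\YY=H^1\cap L^\infty(\R^3;\HH)$. With $\zeta=\Phi\cdot\xi/u$,
\begin{equation}\label{deriv}
\begin{aligned}
E'(\Phi)\xi={}&2\int\nabla\Phi\cdot\nabla\xi
+\int_{\{u>0\}}\big(H_s\zeta+H_p\cdot\nabla\zeta\big)\\
&+4\int\Big(V+\rho*\frac1{|x|}\Big)\Phi\cdot\xi
-4\tau\iint\frac{\big(\gamma(x,y)\Phi(y)\big)\cdot\xi(x)}{|x-y|}\,dx\,dy .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The kinetic and Coulomb terms come from bounded multilinear forms on $H^1$. So
only the term $H$ has to be examined.

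For $z\in\HH\setminus\{0\}$ and $P\in\HH^3$ let $n=z/|z|$ and
$L(z,P)=H(|z|,n\cdot P)$, and put $L(0,P)=0$. Then
$H(u,\nabla u)=L(\Phi,\nabla\Phi)$ a.e. For $z\ne0$,
\[
L_P\,Q=H_p\cdot(n\cdot Q),\qquad
L_z\,\eta=H_s\,(n\cdot\eta)+|z|^{-1}H_p\cdot\big(P\cdot\Pi(z)\eta\big).
\]
By (H3), for $0<|z|\le T$ we have
\begin{gather*}
|L|\le C|z|^2(1+|P|^2),\qquad|L_P|\le C|z|(1+|P|),\\
|L_z|\le C|z|(1+|P|^2)+C|z|^\sigma|P|(1+|P|).
\end{gather*}
So $L$ is $C^1$ on all of $\HH\times\HH^3$, with zero derivative at $z=0$. For
$|z|\le T$,
\[
|L_P|\le C(|z|+|P|),\qquad|L_z|\le C(|z|+|P|+|P|^2).
\]
Dominated convergence now gives the G\^ateaux derivative \eqref{deriv}.

We can write $L_z$ as a sum of two continuous functions, bounded by
$C(|z|+|P|)$ and $C|P|^2$ respectively. By the generalized dominated
convergence theorem, $L_P(\Phi,\nabla\Phi)\in L^2$ and
$L_z(\Phi,\nabla\Phi)\in L^2+L^1$ depend continuously on $\Phi\in\YY$. Hence
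the derivative is continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume (AC). We may take $a\le1$. Put $q_1=2+2\beta_-$ and $q_2=2+2\beta_+$.

The function $t\mapsto t^2+h(\rho,t^2)$ has derivative
$2t(1+h_\kappa)\ge2at$ for $t\ge0$, and second derivative
$2(1+h_\kappa+2\kappa h_{\kappa\kappa})\ge0$. This gives (H1). Condition (H4)
holds with $r=2\alpha$. Next,
\[
|sH_s|=4s^2|h_\rho|\le C\omega(s),\qquad\text{and hence}\qquad
|H|\le C\omega(s).
\]
This gives (H2) and the first bound in (H3).

For a unit vector $e$ and $t>0$, convexity yields
\[
K_p(s,p)\cdot e\le\frac{K(s,p+te)-K(s,p)}t
\le2p\cdot e+t+\frac{2C\omega(s)}t .
\]
Taking $t=\sqrt{\omega(s)}$ for $s>0$, we get $|H_p|\le C\sqrt{\omega(s)}$.
This is the second bound in (H3), with $\sigma=\beta_-$. So Theorems
\ref{thm1}--\ref{thm3} apply.

Let $\Phi\in\Ss\cap L^\infty$ solve \eqref{KS}. By the bounds just proved,
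$H_s$ and $H_p/u$ are bounded. The Hartree and exchange terms are bounded too,
and $|\nabla(\phi_i/u)|\le C|\nabla\Phi|/u$. Thus \eqref{KS} has the form
\[
\Delta\phi_i=\dv F_i+f_i,\qquad F_i\in L^\infty,\qquad
|f_i|\le C(1+|V|+|\nabla\Phi|).
\]
Since $f_i\in L^2_{loc}$, interior $L^q$ estimates give
$\nabla\Phi\in L^6_{loc}$. Then $f_i\in L^q_{loc}$ for all $q<3$, and so
$\nabla\Phi\in L^q_{loc}$ for all $q<\infty$. Morrey's theorem completes the
proof.
\end{proof}

\end{document}
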